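\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{com}{Comment}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE Particle speeds in a confined Vlasov--Poisson plasma\\[2mm]
A logarithmic bound without dispersion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the three dimensional Vlasov--Poisson system for one species of charged particles in a static external electric field and a time dependent external magnetic field. Both fields may be large and need only decay like the fields of localized charges and currents. They can hold the plasma together forever, so the decay estimates that control the particle speeds of a free plasma are lost. To our knowledge, only polynomial bounds on the maximal speed were available in this situation. We prove that polynomial growth never occurs: for every nonnegative, compactly supported $C^1$ datum, the maximal speed at time $t$ is at most $C\log^{7/2}(2+t)$. No symmetry or smallness is assumed, and the constant is uniform over bounded sets of fields. The main tools are a pointwise bound of the charge density by a retarded potential and a linear estimate for an exponential velocity moment.\\

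\textit{Keywords}: Vlasov--Poisson equation, external fields, confinement, velocity support, large time behavior.
\end{abstract}

\section{Introduction}

A collisionless plasma of one species, exposed to an external potential $U=U(x)$ and an external magnetic field $B=B(t,x)$, is modeled by
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\partial_xf+F\cdot\partial_vf=0,\qquad f|_{t=0}=f_0,\\[1mm]
F=E-\nabla U+v\times B,\\[1mm]
E(t)=K*\rho(t),\quad K(z)=z/|z|^3,\quad \rho=\int f\dd v.
\end{cases}
\end{equation}
The unknown $f=f(t,x,v)\ge0$, with $x,v\in\RR^3$, is the phase space density of the particles, $\rho$ is their charge density and $E$ is their own repulsive field. We take $0\le f_0\in C^1_c(\RR^6)$ and ask how fast the maximal speed
\[
P(t):=\max\{|v| : (x,v)\in\operatorname{supp}f(s),\ 0\le s\le t\}
\]
can grow.

Suppose first that $U$ and $B$ vanish. By a theorem of J.~Batt \cite{batt}, a classical solution persists while $P$ is finite. Global existence is due to K.~Pfaffelmoser \cite{pfaffelmoser} and to P.-L.~Lions and B.~Perthame \cite{lp}; see also J.~Schaeffer \cite{schaeffer} and the survey \cite{rein}. The growth rate of $P$ was then lowered in a series of papers, for instance to $t^{2/3}$ by G.~Rein \cite{rein98} and to $t^{2/15}\log^{8/15}t$ by Z.~Chen and X.~Li \cite{chenli}. Recently Z.~Wang \cite{wang} proved that $P$ is bounded. These improvements use the fact that a free plasma disperses, as quantified by R.~Illner and G.~Rein \cite{ir} and by B.~Perthame \cite{perthame}.

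External fields are applied in order to prevent dispersion, and with them the decay estimates are false (see Section~\ref{S:adm}). P.~Knopf \cite{knopf} extended the Pfaffelmoser--Schaeffer argument to magnetic fields, using that the force $v\times B$ changes neither the speed of a particle nor the total energy. His proof leads to the growth exponent $21/2$, with a constant depending on the size of $B$ on the time interval. For the propagation of moments in magnetic fields we refer to A.~Rege \cite{rege} and J.~Wu \cite{wu}. These results leave open whether a confined plasma can use its own field to accelerate particles at a polynomial rate. We show that it cannot, in three steps:
\begin{itemize}
\item We bound $\rho$, averaged over very small balls, by a retarded potential of $\rho$. This limits the focusing of charge at late times.
\item We estimate an exponential moment of one velocity component. All error terms turn out to be linear in this moment, with small coefficients.
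\item The fast particles then carry so little charge that the force can be integrated along a single trajectory.
\end{itemize}
The outcome is Theorem~\ref{MAIN}: if $\nabla U$ and $B$ are $O((1+|x|)^{-2})$ and their spatial derivatives are $O((1+|x|)^{-3})$, uniformly in time, then
\[
P(t)\le C\log^{7/2}(2+t),\qquad t\ge0 .
\]
We do not know whether the logarithm can be removed. For $U=0$, $B=0$ the theorem of \cite{wang} is stronger.

\section{Notation and preliminaries}

We write $\jb x:=1+|x|$ and denote $L^p$-norms by $\|\cdot\|_p$. The variables of a second particle carry a star, so that $f_*=f(t,x_*,v_*)$. The first velocity components are abbreviated by $u:=v_1$ and $u_*:=v_{*1}$.

Our first tool is a kinetic form of the compensated integrability of D.~Serre \cite{serre}. This formulation is taken from \cite{wang}. Its short proof is recalled in the appendix.

\begin{lem}\label{CI}
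Let $g\ge0$ be bounded, measurable and compactly supported on $\RR^4\times\RR^3$, and put $\hat v=(1,v)$. Suppose that
\[
\iint g(\xi,v)\,D^2\Phi(\xi)[\hat v,\hat v]\dd v\dd\xi\le V
\]
for all smooth convex $\Phi:\RR^4\to\RR$ with $|\nabla\Phi|\le1$. Then, with an absolute constant $C$,
\[
\int\Big(\int g\dd v\Big)^2\dd\xi\le C\|g\|_\infty^{2/3}V^{4/3}.
\]
\end{lem}

The second tool is the classical one dimensional interaction estimate; compare J.-M.~Bony \cite{bony}.

\begin{lem}\label{DC}
Let $I$ be a compact interval and let $a,b,c,d$ be compactly supported in $I\times\RR$, with $a,c$ Lipschitz and $b,d$ uniformly Lipschitz in $y$. Let $\partial_ta+\partial_yb=\mu$ and $\partial_tc+\partial_yd=\nu$. Put $\bar a=\sup_t\|a(t)\|_1$ and $\bar c=\sup_t\|c(t)\|_1$. Then
\[
\Big|\iint(bc-ad)\dd y\dd t\Big|\le2\bar a\bar c+\bar c\,\|\mu\|_{L^1(I\times\RR)}+\bar a\,\|\nu\|_{L^1(I\times\RR)}.
\]
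\end{lem}

\begin{proof}
Let $\gamma(t,y)=\int_{-\infty}^yc$. Integrate in time the identity
\[
\frac{\mathrm d}{\mathrm dt}\int a\gamma\dd y=\int\Big(bc-ad+\mu\gamma+a\int_{-\infty}^y\nu\Big)\dd y.\qedhere
\]
\end{proof}

\begin{lem}\label{TP}
Let $\eps>0$ and let $H\in C^1(\RR^3;\RR^3)$ satisfy $|H(x)|\le(|x|+\eps)^{-2}$ and $|DH(x)|\le(|x|+\eps)^{-3}$. Then
\[
|H(x)-H(y)|\le8|x-y|\big((|x|+\eps)^{-3}+(|y|+\eps)^{-3}\big).
\]
\end{lem}

\begin{proof}
Assume $|x|\le|y|$ and put $m=|x|+\eps$. If $|x-y|\le m/2$, use the mean value theorem. Otherwise the left side is at most $2m^{-2}\le4|x-y|m^{-3}$.
\end{proof}

\section{Admissible fields and bounds on the charge density}

\subsection{The class of external fields}\label{S:adm}

\begin{defn}\label{ADM}
Let $A>0$. A pair $(U,B)$ is called \textbf{admissible} if $U\in C^2(\RR^3)$, if $B$ and $D_xB$ are continuous on $[0,\infty)\times\RR^3$, and if
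\[
|\nabla U|+|B|\le A\jb x^{-2},\qquad|D^2U|+|D_xB|\le A\jb x^{-3}.
\]
\end{defn}

\begin{com}
For suitable $A$ this includes the Coulomb field of any fixed ion background in $C_c^\infty$ and the Biot--Savart field of uniformly smooth currents in a bounded region. No bound on $\partial_tB$ is required. Solutions need not decay. Indeed, let $f=\Gamma(|x|^2+|v|^2)$ with $0\le\Gamma\in C_c^\infty(\RR)$, let $B=0$, and let $U\in C_c^\infty$ equal $|x|^2/2-\rho*|x|^{-1}$ near $\operatorname{supp}\rho$. Then $f$ is a steady state.
\end{com}

From now on $(U,B)$ is admissible, $f_0\not\equiv0$ is supported in $\{|x|,|v|\le R_0\}$, and $f$ is a classical solution on $[0,T]$. By this we mean a compactly supported function in $C^1([0,T]\times\RR^6)$ that solves \eqref{VP}. Constants $C$, $c$ and $t_0$ are positive and depend only on $A$, $R_0$ and $\|f_0\|_\infty$. In particular they do not depend on $T$.

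\begin{lem}\label{BAS}
The characteristic flow preserves volume, and $f$ is constant along it. For $t\in[0,T]$, $x\in\RR^3$ and $r>0$:
\begin{itemize}
\item[\textnormal{(a)}] $\|f(t)\|_\infty+\iint(1+|v|^2)f\dd x\dd v+\|\rho(t)\|_{5/3}\le C$.
\item[\textnormal{(b)}] $\|\rho(t)\|_\infty\le CP(t)^3$, and
\[
\int_{|z|\ge r}\frac{\rho(t,x+z)}{|z|^2}\dd z\le C\min\{r^{-4/5},r^{-2}\},\qquad
\int\frac{\rho(t,x+z)}{|z|^2}\dd z\le CP(t)^{4/3}.
\]
\item[\textnormal{(c)}] $P(t)\le C$ if $t\le t_0$.
\end{itemize}
\end{lem}

\begin{proof}
The vector field $(v,F)$ is divergence free. As in \cite{knopf}, the identity $v\cdot(v\times B)=0$ shows that
\[
\iint\big(\tfrac12|v|^2+U\big)f\dd x\dd v+\frac12\iint\frac{\rho\rho_*}{|x-x_*|}\dd x\dd x_*
\]
is conserved. The oscillation of $U$ is at most $2A$, so the kinetic energy is bounded. The usual interpolation \cite{rein} gives the bound in $L^{5/3}$.

In (b), the bound on $\|\rho\|_\infty$ is clear. The first integral is estimated by (a) and H\"older's inequality. The second is therefore at most $C(rP(t)^3+r^{-4/5})$, and we choose $r=P(t)^{-5/3}$. Finally, $B$ does not change speeds, so $P(t)\le R_0+C\int_0^t(1+P(s)^{4/3})\dd s$. This yields (c).
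\end{proof}

The main theorem will be proved by contradiction. We put
\[
P:=P(T),\qquad N:=P\,(2+T),\qquad L:=\log N,\qquad\delta:=N^{-5},
\]
and \emph{assume until the end of that proof} that
\begin{equation}\label{H}
P\ge C_*\quad\text{and}\quad P\ge C_*L^{7/2}.
\end{equation}
Here $C_*\ge4R_0+4$ is a large number depending only on $A$, $R_0$ and $\|f_0\|_\infty$. The constants $C$ do not depend on $C_*$. Note that $L\ge1$ and that $|x|\le N$ on the support of $f$.

\subsection{Backward characteristics and a retarded potential}

For a density on $\RR^3$, a bar denotes its average over balls of radius $\delta$. Let $a_1(t,y):=\int\rho(t,y,x_2,x_3)\dd x_2\dd x_3$. All densities are extended by zero for $t\notin[0,T]$.

The idea of the next result is that characteristics through one small ball spread out like straight lines in the past, until they meet enough charge to bend them together. We compare pairs of trajectories on a good set, in the manner of G.~Crippa and C.~De~Lellis \cite{cdl}.

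\begin{prop}\label{RAY}
There are kernels $\kappa_s\ge0$ on $\RR$, $\delta\le s\le N$, with
\begin{equation}\label{KAP}
\int_\delta^N\|\kappa_s\|_1\dd s\le CPL^2,\qquad\|\kappa_s\|_\infty\le CN^{11},
\end{equation}
such that the operator $\mathcal R[a](t,y):=\int_\delta^N(\kappa_s*a(t-s))(y)\dd s$ satisfies
\begin{equation}\label{RAYEQ}
\bar\rho(t,x)\le C\Big((1+t)^{-3}+\frac{P^2L}{\jb{x_1}}+\mathcal R[a_1](t,x_1)\Big),\qquad t\in[0,T],\ x\in\RR^3.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{BAS}\,(b),(c) we may assume $t\ge t_0\ge\delta$.

\textit{Step 1 - A Lipschitz bound for the force.} Let $\eps=N^{-8}$ and $K_\eps(z)=z(|z|^2+\eps^2)^{-3/2}$. Then $\|K-K_\eps\|_1\le C\eps$. Put
\[
g(\tau,y):=\int\frac{\rho(\tau,y_*)}{(|y-y_*|+\eps)^3}\dd y_*+P\jb y^{-3},
\]
so that $g\le CP^3L$. We apply Lemma~\ref{TP} to multiples of $K_\eps$, $\nabla U$ and $B$. At each time, and for $|v|,|v'|\le P$, this gives
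\begin{equation}\label{LIP}
|F(y,v)-F(y',v')|\le C\big((g(y)+g(y'))|y-y'|+\jb y^{-2}|v-v'|+P^3\eps\big).
\end{equation}

\textit{Step 2 - Good characteristics.} Fix $(t,x)$ and let
\[
\Omega:=\{z=(x',v):|x'-x|<\delta,\ f(t,z)>0\}.
\]
Then $\bar\rho(t,x)\le C\delta^{-3}|\Omega|$. For $z\in\Omega$ and $0\le s\le t$, let $Y(s,z)$ be the position at time $t-s$ of the characteristic that passes through $z$ at time $t$. With a small $c>0$ define
\[
\Lambda(s,z):=\int_0^s\Big(\tau\,g(t-\tau,Y(\tau,z))+\jb{Y(\tau,z)}^{-2}\Big)\dd\tau,\qquad
\Omega_s:=\{z\in\Omega:\Lambda(s,z)\le c\}.
\]
Suppose that $z,z'\in\Omega_s$ and $Y(s,z)=Y(s,z')$. Put
\[
d:=Y(\cdot,z)-Y(\cdot,z'),\qquad m:=\max_{0\le\tau\le s}\big(|d|+\tau|\dot d|\big),\qquad\Theta:=\int_0^s\tau|\ddot d|\dd\tau.
\]
Since $P^3\eps T^2\le\delta$, inequality \eqref{LIP} gives $\Theta\le C(cm+\delta)$.

On the other hand, $|d(0)|\le2\delta$ and $d(s)=0$. The Dirichlet Green function of $[0,s]$ satisfies $0\le G(\tau,\tau')\le\tau'$, so $|d|\le2\delta+\Theta$. The identity
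\[
\tau\dot d(\tau)=d(\tau)-d(0)+\int_0^\tau\tau'\ddot d(\tau')\dd\tau'
\]
then shows that $m\le6\delta+3\Theta$. We fix $c$ so small that the two estimates imply $m\le C\delta$. In particular $|\dot d(s)|\le C\delta/s$.

Thus, at time $t-s$, the image of $\Omega_s$ has velocity sections of diameter at most $C\delta/s$. Since volume is preserved, every measurable $H\ge0$ satisfies
\begin{equation}\label{PUSH}
\int_{\Omega_s}H(Y(s,z))\dd z\le C\frac{\delta^3}{s^3}\int_{Y(s,\Omega)}H(y)\dd y.
\end{equation}

\textit{Step 3 - The volume of $\Omega$.} As $Y(t,\Omega)\subset\{|y|\le R_0\}$, \eqref{PUSH} gives $|\Omega_t|\le C\delta^3t^{-3}$. If $C_*$ is large, then $\Lambda(\delta,z)\le C\delta^2P^3L+\delta\le c/2$. Hence each $z\in\Omega\setminus\Omega_t$ satisfies
\[
\int_\delta^t\mathbf 1_{\Omega_s}(z)\,\partial_s\Lambda(s,z)\dd s\ge c/2.
\]
For $s\ge\delta$ the set $Y(s,\Omega)$ lies in $D_s:=\{|y-x|\le2Ps,\ |y|\le N\}$. We integrate in $z$ and use \eqref{PUSH}:
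\begin{equation}\label{RAW}
\bar\rho(t,x)\le Ct^{-3}+C\int_\delta^t\int_{D_s}\big(s\,g(t-s,y)+\jb y^{-2}\big)\dd y\,\frac{\mathrm ds}{s^3}.
\end{equation}
Distinguishing the cases $4Ps\le\jb x$ and $4Ps>\jb x$, we find
\[
\int_{D_s}\jb y^{-2}\dd y\le\frac{C(Ps)^3}{(\jb x+Ps)^2},\qquad
\int_{D_s}\jb y^{-3}\dd y\le\frac{CL(Ps)^3}{(\jb x+Ps)^3}.
\]
So the integral terms in \eqref{RAW} that do not contain $\rho$ are at most $CP^2L/\jb x$. In the remaining term we integrate over $(y_2,y_3)\in\RR^2$. The result is at most $C\mathcal R[a_1](t,x_1)$ with
\[
\kappa_s:=s^{-2}\,\mathbf 1_{[-2Ps,2Ps]}*\kappa,\qquad\kappa(\zeta):=(|\zeta|+\eps)^{-1}\mathbf 1_{|\zeta|\le2N}.
\]
Since $\|\kappa\|_1\le CL$, these kernels satisfy \eqref{KAP}.
\end{proof}

\subsection{A space-time bound away from the origin}

The steady states of Section~\ref{S:adm} show that $\iint\rho^2$ can grow linearly in time. Away from the origin, however, Lemma~\ref{CI} applies on long time intervals, because a convex test function can be flattened where the external fields are strong.

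\begin{prop}\label{L2}
If $\ell\ge1$ and $I\subset[0,T]$ is an interval of length at most $\ell$, then
\[
\int_I\int_{|x|\ge\ell/2}\rho^2\dd x\dd t\le C.
\]
\end{prop}

\begin{proof}
Let $\Phi(t,x)$ be smooth and convex with $|\nabla\Phi|\le1$. The function
\[
\max\{\Phi(t,0)+\ell/4,\ \Phi(t,x)+2|x|\}
\]
is convex and $3$-Lipschitz. It equals its first argument for $|x|<\ell/12$ and its second for $|x|>\ell/4$. Let $\Psi$ be a mollification of it at a small scale, so that $\nabla_x\Psi=0$ for $|x|\le\ell/20$. By \eqref{VP},
\[
\frac{\mathrm d}{\mathrm dt}\iint f\,\hat v\cdot\nabla\Psi=\iint f\,D^2\Psi[\hat v,\hat v]+\iint f\,F\cdot\nabla_x\Psi.
\]
The field $E$ contributes
\[
\frac12\iint\rho\rho_*\,K(x-x_*)\cdot\big(\nabla_x\Psi(t,x)-\nabla_x\Psi(t,x_*)\big)\dd x\dd x_*,
\]
which is nonnegative by convexity. The external fields contribute at most $C\ell^{-2}$ in absolute value. With Lemma~\ref{BAS}\,(a) we obtain $\int_I\iint fD^2\Psi[\hat v,\hat v]\le C$.

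The integrand is nonnegative, so we may restrict it to $|x|\ge\ell/2$. There, as the mollification scale tends to zero, $D^2\Psi$ converges locally uniformly to $D^2(\Phi+2|x|)\ge D^2\Phi$. Hence Lemma~\ref{CI} applies to $g=f\,\mathbf 1_{t\in I}\mathbf 1_{|x|\ge\ell/2}$ with $V=C$.
\end{proof}

\section{An exponential velocity moment}

Our hypotheses are invariant under rotations. We choose coordinates in which some characteristic in $\operatorname{supp}f$ attains $v_1=P$, and we set
\[
h:=\frac P{100L},\qquad w(u):=e^{u/h}.
\]
By \eqref{H} we have $h\ge C_*L^{5/2}/100$, and we may assume $h\ge1$.

\subsection{Balance laws in one direction}

For a function $H(t,x,v)$ let $[H](t,y):=\int Hf\dd x_2\dd x_3\dd v$, evaluated at $x_1=y$. Let $p(t,y,u)$ be the marginal of $f$ in $(x_1,v_1)$. For $\varphi=\varphi(u)$ and $\alpha\in\RR$ put
\[
a_\varphi:=[\varphi]=\int p\,\varphi\dd u,\qquad a^+_\alpha:=[\mathbf 1_{u\ge\alpha}],\qquad a^-_\alpha:=[\mathbf 1_{u\le\alpha}].
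\]
All error terms will be measured by
\begin{equation}\label{SIG}
\sigma:=\Big[\iint\frac{(w'(u)-w'(u_*))_+}{|x-x_*|^2}f_*\dd x_*\dd v_*+\frac{P\,w'(u)}{\jb x^2}\Big].
\end{equation}
We define the finite numbers
\[
S:=\int_0^T\!\!\int\sigma\dd y\dd t,\qquad M:=N^6e^{P/(4h)}+S.
\]
The goal of this section is the inequality $S\le M/2$.

\begin{lem}\label{BAL}
Let $k(\zeta):=C\min\{|\zeta|^{-4/5},\zeta^{-2}\}\mathbf 1_{|\zeta|\le2N}$. There is a function $Q(t,y,u)$ with $0\le Q\le k*_yp$ such that, for all $\varphi\in C^2(\RR)$,
\begin{equation}\label{BALEQ}
\partial_ta_\varphi+\partial_yb_\varphi=\mu_\varphi,\qquad b_\varphi:=a_{u\varphi}+q_\varphi,\qquad q_\varphi:=\int Q\,\varphi'\dd u.
\end{equation}
The source $\mu_\varphi$ is continuous. If $|\varphi'|\le\lambda w'$ and $|\varphi''|\le\lambda w''$ on $[-P,P]$, then $|\mu_\varphi|\le C\lambda\sigma$.
\end{lem}

\begin{proof}
The Vlasov equation gives $\partial_ta_\varphi+\partial_ya_{u\varphi}=[\varphi'F_1]$. In the Coulomb part of $F_1$ we split $\varphi'(u)$ into $\varphi'(\min\{u,u_*\})$ and a remainder. The remainder and the external forces make up $\mu_\varphi$. The remainder is at most $\lambda(w'(u)-w'(u_*))_+$ in absolute value, and the external forces are at most $CP\jb x^{-2}$. This proves the bound on $\mu_\varphi$.

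We test the other part with a function $\theta(x_1)$ and exchange the particles on the set $\{u>u_*\}$. The result is
\[
\int_{u<u_*}ff_*\,K_1(x-x_*)\,\varphi'(u)\big(\theta(x_1)-\theta(x_{*1})\big)=\int\theta'(y)\,q_\varphi\dd y,
\]
where
\[
Q(t,y,u):=\int_{u_*>u}ff_*\,|K_1(x-x_*)|\,\mathbf 1_{\{y\text{ between }x_1\text{ and }x_{*1}\}}\dd x_*\dd v_*\dd x\dd v_2\dd v_3 .
\]
Here we used that $K_1(z)$ has the sign of $z_1$. In the last integral $|y-x_1|\le|x-x_*|\le2N$, so Lemma~\ref{BAS}\,(b) gives $Q\le k*_yp$.
\end{proof}

Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$, and put $\omega_\alpha(u):=\omega((u-\alpha)/h)$. Lemma~\ref{BAL} applies to $w$ with $\lambda=1$, to $uw$ with $\lambda=3P$, and to $\omega_\alpha$ and $1-\omega_\alpha$ with $\lambda=Ce^{-\alpha/h}$.

\begin{lem}\label{PAS}
For all $t\in[0,T]$ and $y,\alpha,s,\eta\in\RR$:
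\begin{itemize}
\item[\textnormal{(a)}] $\|a_w(t)\|_1\le CM$ and $\displaystyle\int_0^T(Pa_w+q_w)(\tau,y)\dd\tau\le CM$.
\item[\textnormal{(b)}] $\displaystyle\iint a^+_\alpha(\tau,\zeta)\,a^-_{\alpha-3h}(\tau+s,\zeta+\eta)\dd\zeta\dd\tau\le\frac Ch\,e^{-\alpha/h}M$.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Item} (a): Since $R_0\le P/4$, we have $\|a_w(0)\|_1\le CM$. Integrating \eqref{BALEQ} over $[0,t]\times\RR$ gives the first bound. Integrating it over $[0,T]\times[y,\infty)$ then gives $\int_0^Tb_w\dd\tau\le CM$. For $|u|\le P$ we have
\[
uw(u)\ge\tfrac P4w(u)-2Pe^{P/(4h)}.
\]
Moreover $P\int_0^Ta_1\dd\tau\le CP^4N^2T\le CN^6$ and $q_w\ge0$. The second bound follows.

\textit{Item} (b): Let $\varphi=\omega_{\alpha-h}$ and $\psi=1-\omega_{\alpha-3h}$. Because $Q\ge0$, we have $q_\varphi\ge0\ge q_\psi$. Therefore
\[
b_\varphi\ge(\alpha-h)a_\varphi,\qquad b_\psi\le(\alpha-2h)a_\psi.
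\]
We apply Lemma~\ref{DC} to $(a,b)=(a_\varphi,b_\varphi)$ and to the translate $(c,d)$ of $(a_\psi,b_\psi)$, on their common time interval. Then $bc-ad\ge h\,ac$. Both masses are at most $C$. The mass of $a_\varphi$ and the $L^1$-norms of both sources are at most $Ce^{-\alpha/h}M$. As $a^+_\alpha\le a_\varphi$ and $a^-_{\alpha-3h}\le a_\psi$, this proves (b).
\end{proof}

\subsection{Encounters at large relative velocity}

\begin{prop}\label{FAST}
Let $\alpha\in\RR$, $\rho^+:=\int_{u\ge\alpha}f\dd v$ and $\rho^-:=\int_{u\le\alpha-6h}f\dd v$. Then
\[
\int_0^T\!\!\iint\frac{\rho^+(t,x)\,\rho^-(t,x+z)}{|z|^2}\dd z\dd x\dd t\le CL^{3/2}e^{-\alpha/h}M.
\]
\end{prop}

\begin{proof}
Write $m:=e^{-\alpha/h}M$. We first show that, for $|z|\le3$,
\begin{equation}\label{BIL}
\int_0^T\!\!\int\bar\rho^+(t,x)\,\bar\rho^-(t,x+z)\dd x\dd t\le CPL^2m.
\end{equation}
We split the right side of \eqref{RAYEQ} at the intermediate velocity $\alpha-3h$:
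\[
G^-(t,y):=(1+t)^{-3}+\frac{P^2L}{\jb y}+\mathcal R[a^-_{\alpha-3h}](t,y),\qquad G^+:=\mathcal R[a^+_{\alpha-3h}].
\]
Put $H^\pm:=G^\pm(t,x_1)+G^\pm(t,x_1+z_1)$. By Proposition~\ref{RAY}, each factor in \eqref{BIL} is at most $C\max\{H^-,H^+\}$. We use this for $\bar\rho^-$ where $H^-\ge H^+$, and for $\bar\rho^+$ elsewhere. This gives
\[
\bar\rho^+(t,x)\,\bar\rho^-(t,x+z)\le C\bar\rho^+(t,x)\,H^-+C\bar\rho^-(t,x+z)\,H^+.
\]
The $x_1$-marginals of $\bar\rho^+$ and $\bar\rho^-$ are averages of translates of $a^+_\alpha$ and $a^-_{\alpha-6h}$. Thus each term containing $\mathcal R$ pairs two groups of particles whose velocities $u$ differ by at least $3h$. By Lemma~\ref{PAS}\,(b) and \eqref{KAP}, these terms contribute at most $CPL^2m/h$. For the other two terms of $G^-$ we use $a^+_\alpha\le e^{-\alpha/h}a_w$, Lemma~\ref{PAS}\,(a) and $\int_{-N}^N\jb y^{-1}\dd y\le CL$. They contribute at most $Cm$ and $CPL^2m$. This proves \eqref{BIL}.

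Now let $r:=(L\sqrt{Ph})^{-1}\in[\delta,1]$. The region $|z|\le\delta$ contributes at most $CTP^3\delta m\le Cm$. By Lemma~\ref{PAS}\,(b), the region $|z|\ge r$ contributes at most
\[
\frac{Cm}h\int\max\{|z_1|,r\}^{-2}\dd z_1\le\frac{Cm}{hr}.
\]
For the region in between, note that
\begin{equation}\label{AVG}
|z|^{-2}\mathbf 1_{\delta\le|z|\le r}\le9|z+e|^{-2}\mathbf 1_{|z+e|\le3r}\qquad\text{whenever }|e|\le2\delta.
\end{equation}
So we may replace $\rho^\pm$ by $\bar\rho^\pm$ and the kernel by $9|z|^{-2}\mathbf 1_{|z|\le3r}$. Then \eqref{BIL} gives the bound $CrPL^2m$. Finally $(hr)^{-1}=rPL^2=10L^{3/2}$.
\end{proof}

\subsection{Encounters at small relative velocity}

To use Proposition~\ref{L2} we need an interaction estimate that is localized to the same space-time regions. For $\ell\ge1$ and $n=0,1,2,\dots$ put
\[
\chi_n(t,y):=\frac{e^{-|t/\ell-n|}}{1+|y|/\ell},\qquad p_n(t,y,u):=\chi_n(t,y)\,w(u)\,p(t,y,u),
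\]
and
\[
J_n(\eta):=\int_0^T\!\!\iiint(u-u_*)^2\,p_n(t,y+\eta,u)\,p_n(t,y,u_*)\dd u\dd u_*\dd y\dd t .
\]
Each $J_n$ is a bounded function of $\eta$.

\begin{lem}\label{MOR}
Uniformly in $\ell\ge1$, we have $\sum_n\|J_n\|_\infty^{1/2}\le CP^{1/2}M$.
\end{lem}

\begin{proof}
Let
\[
m_n:=\|\chi_na_w|_{t=0}\|_1+\int_0^T\!\!\int\Big(\chi_n\sigma+a_w|\partial_t\chi_n|+(Pa_w+q_w)|\partial_y\chi_n|\Big)\dd y\dd t.
\]
We have
\[
\sum_n\chi_n\le C,\qquad\sum_n|\partial_t\chi_n|\le\frac C{\ell+|y|},\qquad\sum_n|\partial_y\chi_n|\le\frac{C\ell}{(\ell+|y|)^2}.
\]
Only $|y|\le N$ matters, so Lemma~\ref{PAS}\,(a) gives $\sum_nm_n\le C(1+L/P)M\le CM$. It remains to show that $\|J_n\|_\infty\le CPm_n^2$.

Set $(a,b):=\chi_n(a_w,b_w)$ and $(c,d):=\chi_n(a_{uw},b_{uw})$. On $[-P,P]$ we have $|(uw)'|\le2Pw'$, and hence
\[
|a_{uw}|\le Pa_w,\qquad|b_w|\le Pa_w+q_w,\qquad|b_{uw}|\le2P(Pa_w+q_w).
\]
By \eqref{BALEQ}, the sources of the two pairs have $L^1$-norms at most $Cm_n$ and $CPm_n$. Since $a\ge0$ and $|c|\le Pa$, it follows that $\|a(t)\|_1\le Cm_n$ and $\|c(t)\|_1\le CPm_n$. We apply Lemma~\ref{DC} with $(c,d)$ translated by $\eta$ and by $-\eta$, and add the two upper bounds for $\iint(ad-bc)$. The terms without $Q$ combine to $J_n(\eta)$, and we obtain
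\begin{multline*}
J_n(\eta)+\sum_\pm\int_0^T\!\!\iiint p_n(t,y\pm\eta,u)\,\chi_n(t,y)\,Q(t,y,u_*)\,w(u_*)\\
\times\Big(1+\frac{u_*-u}h\Big)\dd u\dd u_*\dd y\dd t\le CPm_n^2 .
\end{multline*}
The last bracket is at least $-(u-u_*)^2/(4h^2)$. Furthermore, $\chi_n(t,y)\le(1+|\zeta|)\chi_n(t,y-\zeta)$ and $Q\le k*_yp$ imply
\[
\chi_n(t,y)\,Q(t,y,u_*)\,w(u_*)\le\int k(\zeta)(1+|\zeta|)\,p_n(t,y-\zeta,u_*)\dd\zeta.
\]
As $\int k(\zeta)(1+|\zeta|)\dd\zeta\le CL$, we arrive at
\[
\|J_n\|_\infty\le CPm_n^2+CLh^{-2}\|J_n\|_\infty.
\]
For large $C_*$ the last term can be absorbed.
\end{proof}

We can now close the estimate. The Cauchy--Schwarz argument below, which pairs an interaction estimate with an $L^2$-bound on $\rho$, also appears in \cite{wang}.

\begin{prop}\label{EXP}
If $C_*$ is large, then $S\le M/2$. Consequently
\begin{equation}\label{TINY}
e^{-P/(2h)}M\le2N^{-19}\qquad\text{and}\qquad\sup_t\|a^+_{P/2}(t)\|_1\le CN^{-19}.
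\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{PAS}\,(a), the second term of \eqref{SIG} contributes at most $CM/h$ to $S$. In the first term we write $z=x_*-x$ and distinguish three cases.

\textit{Case 1: $u-u_*>7h$.} If $jh\le u<(j+1)h$ with $j\in\mathbb Z$, then $u_*\le(j-6)h$ and $w'(u)\le e^{j+1}/h$. At most $CL$ values of $j$ occur. Proposition~\ref{FAST} with $\alpha=jh$ bounds this part by $CL^{5/2}M/h$.

\textit{Case 2: $0<u-u_*\le7h$, and $|z|\le\delta$ or $|z|\ge|x|/2$ or $|x|\le1$.} We bound the numerator by $w(u)/h$. By Lemma~\ref{BAS}\,(b), the integral of $\rho_*|z|^{-2}$ over these $x_*$ is at most $CP^3\delta+CP^{4/3}\jb x^{-2}$. By Lemma~\ref{PAS}\,(a), this part is at most $CP^{1/3}M/h$.

\textit{Case 3: $0<u-u_*\le7h$, $|x|>1$ and $\delta<|z|<|x|/2$.} Here
\[
w'(u)-w'(u_*)\le Ch^{-2}|u-u_*|\sqrt{w(u)w(u_*)}.
\]
Consider the piece $\ell\le|x|<2\ell$, $n\ell\le t<(n+1)\ell$, where $\ell\in[1,N]$ is a power of two. On it $\ell/2\le|x_*|\le3\ell$, and both $\chi_n(t,x_1)$ and $\chi_n(t,x_{*1})$ are at least $1/(4e)$. Since $|z|\ge\max\{|z_1|,\delta\}$, integration over the piece gives
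\[
\int ff_*\,w(u)w(u_*)\frac{(u-u_*)^2}{|z|}\le CL\|J_n\|_\infty.
\]
By Young's inequality and Proposition~\ref{L2}, the integral of $ff_*|z|^{-3}$ over the piece is at most $CL$. By the Cauchy--Schwarz inequality, the piece therefore contributes at most $Ch^{-2}L\|J_n\|_\infty^{1/2}$. We sum over $n$ by Lemma~\ref{MOR}, and then over the at most $CL$ values of $\ell$. The total is at most $CL^2P^{1/2}M/h^2$.

Altogether, by \eqref{H},
\[
S\le C\big(L^{7/2}P^{-1}+LP^{-2/3}+L^4P^{-3/2}\big)M\le CC_*^{-2/3}M\le M/2.
\]
Hence $M\le2N^6e^{P/(4h)}$. Since $e^{-P/(4h)}=N^{-25}$, this gives the first part of \eqref{TINY}. The second follows from Lemma~\ref{PAS}\,(a).
\end{proof}

\section{The growth of the velocity support}

It remains to pass from the charge of the fast particles to the speed of the fastest one.

\begin{thm}\label{MAIN}
Let $(U,B)$ be admissible in the sense of Definition~\ref{ADM}, and let $0\le f_0\in C^1_c(\RR^6)$ be supported in $\{|x|,|v|\le R_0\}$. There is a constant $C$, depending only on $A$, $R_0$ and $\|f_0\|_\infty$, such that every classical solution of \eqref{VP} on any interval $[0,T]$ satisfies
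\[
P(T)\le C\log^{7/2}(2+T).
\]
\end{th m}

\begin{proof}
Assume \eqref{H}. Let $(X,V)$ be a characteristic in $\operatorname{supp}f$ with $V_1(t_2)=P$. Let $t_1<t_2$ be the last earlier time at which $V_1=3P/4$. On $I=[t_1,t_2]$ we have $V_1\ge3P/4$. Using $X_1$ as the variable of integration, we see that the external forces have integral at most $C$ over $I$. Hence
\begin{equation}\label{FIN}
\frac P4\le C+\int_I\int\frac{\rho(t,X(t)+z)}{|z|^2}\dd z\dd t.
\end{equation}

Let $\psi=1-\omega_{P/2}$, $s\ge0$ and $\eta\in\RR$. As in Lemma~\ref{PAS}, $b_\psi\le(P/2+h)a_\psi$. For $t\in I$ with $t\ge s$, the balance law \eqref{BALEQ} yields
\[
\frac{\mathrm d}{\mathrm dt}\int_{-\infty}^{X_1(t)+\eta}a_\psi(t-s,y)\dd y\ge\frac P5\,a_\psi(t-s,X_1(t)+\eta)-\|\mu_\psi(t-s)\|_1.
\]
By \eqref{TINY} the last term has time integral at most $C$. Therefore
\begin{equation}\label{ONE}
\int_Ia^-_{P/2}(t-s,X_1(t)+\eta)\dd t\le\frac CP.
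\end{equation}

We split the integral in \eqref{FIN} into three regions and write $a_1=a^-_{P/2}+a^+_{P/2}$. The region $|z|\le\delta$ contributes at most $CTP^3\delta\le C$. By \eqref{ONE} and \eqref{TINY}, the region $|z|\ge1/P$ contributes at most
\[
\frac CP\int\max\{|\eta|,P^{-1}\}^{-2}\dd\eta+CTP^2N^{-19}\le C.
\]
By \eqref{AVG} with $r=1/P$, the remaining region contributes at most
\[
\frac CP\sup_{|z|\le1}\int_I\bar\rho(t,X(t)+z)\dd t.
\]
Here we insert \eqref{RAYEQ}. Its first two terms have integrals at most $C$ and $CPL^2$. The term $\mathcal R[a^-_{P/2}]$ has integral at most $CL^2$, by \eqref{KAP} and \eqref{ONE}. The term $\mathcal R[a^+_{P/2}]$ is at most $CN^{12}N^{-19}$ pointwise, by \eqref{KAP} and \eqref{TINY}, so its integral is at most $C$.

Thus \eqref{FIN} gives $P\le CL^2$, which contradicts \eqref{H} when $C_*$ is large. We conclude that either $P<C_*$ or $P<C_*(\log P+\log(2+T))^{7/2}$. Both alternatives imply the assertion.
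\end{proof}

The local existence theory and Batt's continuation criterion carry over to bounded $C^1$ external fields; see \cite{rein}, and \cite{knopf} for the magnetic term. So the solution is global and the bound holds at all times. By Lemma~\ref{BAS}\,(b), also
\[
\|\rho(t)\|_\infty\le C\log^{21/2}(2+t),\qquad\|E(t)\|_\infty\le C\log^{14/3}(2+t).
\]
Since the constants are uniform over all admissible fields, no choice of a magnetic control $B(t,x)$ in this class produces faster growth.

We have not tried to optimize the exponent $7/2$. The repulsive sign of the self-interaction enters through Proposition~\ref{L2} and the inequality $Q\ge0$. The proof therefore does not cover the gravitational system or plasmas with mobile charges of both signs.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{CI}]
We follow \cite{wang}. Let $R=\int g\dd v$ and $D=\int R^2$, and assume $D>0$. By Brenier's theorem \cite{brenier} there is a convex $\Phi$ whose gradient maps $R^2/D$ to the normalized Lebesgue measure on the unit ball of $\RR^4$. Replacing $\Phi$ by the supremum of its supporting planes of slope at most one, we may assume that it is finite and $1$-Lipschitz. Its Alexandrov Hessian $H$ satisfies $\det H=c_0R^2/D$ almost everywhere on $\{R>0\}$, where $c_0$ is the volume of the ball \cite[Theorem 4.4]{mccann}.

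For positive definite $H$, an affine change of variables gives $\int H[\hat v,\hat v]^{-2}\dd v=\pi^2(\det H)^{-1/2}$. By H\"older's inequality,
\[
R\le\Big(\int g\,H[\hat v,\hat v]\dd v\Big)^{2/3}\Big(\pi^2\|g\|_\infty(\det H)^{-1/2}\Big)^{1/3}.
\]
This means that
\[
D^{-1/4}R^2\le C\|g\|_\infty^{1/2}\int g\,H[\hat v,\hat v]\dd v.
\]
The mollifications of $\Phi$ are allowed in the hypothesis, and their Hessians converge to $H$ almost everywhere. Integration in $\xi$ and Fatou's lemma give $D^{3/4}\le C\|g\|_\infty^{1/2}V$.
\end{proof}

\end{document}
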